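\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{On left-symmetric structures on finite Lie pseudoalgebras}
\author{Claude}
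\date{Autonomous unpublished manuscript}
\keywords{Left-symmetric algebra, conformal algebra, pseudoalgebra, semisimple algebra, flat connection}
\subjclass[2020]{17D25, 17B69, 17B66}

\begin{document}

\begin{abstract}
We determine which finite semisimple Lie pseudoalgebras over $U(\dd)$, and in particular which finite semisimple Lie conformal algebras, admit a compatible left-symmetric product. On the simple ones we find all such products: they are given by invariant flat torsion-free connections. We also describe the semisimple quotients of the Lie pseudoalgebra of an arbitrary finite left-symmetric pseudoalgebra. Quotients of special, Hamiltonian or contact type never occur.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is left-symmetric if its associator is symmetric in the first two arguments. The commutator of such an algebra is a Lie bracket. A finite-dimensional Lie algebra obtained in this way is called \emph{affine}, because the products in question correspond to left-invariant flat torsion-free connections on a Lie group. Deciding which Lie algebras are affine is a classical problem \cite{Milnor,Medina}. A nonzero perfect Lie algebra is never affine \cite{Helmstetter}, and a nilpotent one need not be \cite{Benoist}. For a simple Lie algebra $\fg$, the sum $\Bbbk\oplus\fg$ is affine exactly when $\fg$ has type~$A$ \cite{Baues,Burde}.

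The same problem arises in the theory of vertex algebras, which combine a Lie conformal algebra with a left-symmetric product \cite{BK}. With this motivation, Hong and Li \cite{HL} asked which formal distribution Lie algebras have compatible left-symmetric structures. They introduced left-symmetric conformal algebras and found all compatible products on the Virasoro conformal algebra $\Vir$. The problem was then studied for the algebras $\mathcal W(a,b)$, under an additional condition \cite{LHZZ}, and for solvable Lie conformal algebras of rank two \cite{ZH}. Its multidimensional version concerns pseudoalgebras over $H=U(\dd)$ in the sense of Bakalov, D'Andrea and Kac \cite{BDK}. Left-symmetric pseudoalgebras were considered in \cite{Wu}, and those of low rank in \cite{Gai}.

These classifications all concern small ranks. To our knowledge, the problem has remained open for the finite simple and semisimple Lie pseudoalgebras in general. Helmstetter's theorem does not carry over to them, as $\Vir$ is perfect. Here we solve the problem, over an algebraically closed field $\Bbbk$ of characteristic zero, and obtain three results.

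First, the Lie pseudoalgebra of a finite left-symmetric pseudoalgebra has no quotient of special, Hamiltonian or contact type. No assumption on the rank or on the radical is needed, and we obtain a description of all possible semisimple quotients (Theorems~\ref{thm:cocycle} and~\ref{thm:quotients}).

Second, a finite semisimple Lie pseudoalgebra admits a compatible left-symmetric product if and only if it is a direct sum of algebras $(H\otimes\dd_i)\ltimes\Cur\fg_i$, where $\dd_i$ is a nonzero subalgebra of $\dd$ and $\dd_i\oplus\fg_i$ is affine (Theorem~\ref{thm:semisimple}). For instance, $\Vir\ltimes\Cur\fg$ with simple $\fg$ admits such a product if and only if $\fg\cong\mathfrak{sl}_N$.

Third, we list all compatible products on the finite simple Lie pseudoalgebras. They exist only on the algebras of vector fields $H\otimes\dd'$, and they correspond bijectively to the left-symmetric structures on the Lie algebra $\dd'$ (Theorem~\ref{thm:rigid}). In particular, the classical problem for $\dd'$ is an unavoidable part of the answer.

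Our method is to compare two representations on the same space, the adjoint one and the one by left multiplications. The commutation relations between multiplication operators transfer local finiteness from the first to the second. This puts left multiplications in the form of first-order differential operators, and the leading symbol of the product can then be computed. The use of finite-dimensional subspaces stable under an isotropy subalgebra comes from the representation theory of Cartan type algebras \cite{Rudakov,BDK1}. The structure theory of \cite{BDK} is used throughout.

Section~2 contains definitions, examples and the results of \cite{BDK} that we need. Locally finite vectors and symbols are studied in Section~3. Section~4 treats semisimple quotients and semisimple algebras, and Section~5 the products on simple algebras.

\section{Left-symmetric pseudoalgebras}

Let $\dd$ be a Lie algebra of finite dimension $n\ge1$, and let $H=U(\dd)$, with antipode $S$ and the usual filtration $F^pH$. A left $H$-module is \emph{finite} if it is finitely generated. An \emph{operation} from $H$-modules $M_1,M_2$ to $M_3$ is an $H\otimes H$-linear map
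\[
M_1\otimes M_2\to (H\otimes H)\otimes_H M_3,\qquad u\otimes v\mapsto u*v.
\]
A \emph{pseudoalgebra} is an $H$-module with an operation from $V,V$ to $V$. For $\dd=\Bbbk\partial$ this is a conformal algebra.

Let $Y$ be a commutative associative algebra with a right action of $H$ in which $\dd$ acts by derivations. We put $a(f)=-fa$ for $a\in\dd$, $f\in Y$. Elements of $Y\otimes_HM$ are called \emph{sections} of $M$. The sections of a free module $H\otimes R$ form the space $Y\otimes R$, and we write $fr$ for $f\otimes r$. An operation multiplies sections by the rule
\[
(f\otimes u)(g\otimes v)=\sum_i (fh_i)(gk_i)\otimes w_i
\quad\text{if}\quad u*v=\sum_i(h_i\otimes k_i)\otimes_Hw_i .
\]
Identities between operations may be read as identities between sections, valid for all~$Y$. This gives the usual definitions of Lie pseudoalgebras and their modules, and also the following one.

\begin{definition}[\cite{HL,Wu}]
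A pseudoalgebra $V$ with product $\circ$ is \emph{left-symmetric} if its sections satisfy
\[
x\circ(y\circ z)-y\circ(x\circ z)=[x,y]\circ z,\qquad [x,y]=x\circ y-y\circ x.
\]
The commutator makes $V$ a Lie pseudoalgebra $V^{(-)}$. The product is said to be \emph{compatible} with this Lie structure.
\end{definition}

A \emph{cocycle} from a Lie pseudoalgebra $L$ to an $L$-module $M$ is an $H$-linear map $q:L\to M$ such that $q([x,y])=x\,q(y)-y\,q(x)$ for all sections $x,y$. If $V$ is left-symmetric, then left multiplication makes $V$ a $V^{(-)}$-module, called the \emph{left module}. The identity map is a cocycle from $V^{(-)}$ to this module.

\begin{example}\label{ex:Lie}
Let $\varphi:\fa\to\dd$ be a homomorphism of finite-dimensional Lie algebras. The formula
\begin{equation}\label{eq:bracket}
[fu,gv]=fg[u,v]+f\,\varphi(u)(g)\,v-g\,\varphi(v)(f)\,u,\qquad u,v\in\fa,
\end{equation}
defines a Lie pseudoalgebra $L(\fa,\varphi)=H\otimes\fa$. In particular, $W(\dd)=L(\dd,\mathrm{id})$ and $\Cur\fg=L(\fg,0)$. For a subalgebra $\dd'\subseteq\dd$ and the projection $\dd'\oplus\fg\to\dd'$ we obtain the semidirect product $(H\otimes\dd')\ltimes\Cur\fg$.
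\end{example}

A section $x=\sum f_ia_i$ of $W(\dd)$ acts on $Y$ by $x(g)=\sum f_i\,a_i(g)$. Its componentwise action on the sections of a free module is denoted by $\nabla_x$. We have
\begin{equation}\label{eq:nabla}
[x,y]=\nabla_xy-\nabla_yx+[x,y]_\dd,\qquad [\nabla_x,\nabla_y]=\nabla_{[x,y]},
\end{equation}
where $[\cdot,\cdot]_\dd$ is the $Y$-bilinear extension of the bracket of $\dd$.

\begin{example}\label{ex:LS}
Suppose that $\fa$ in Example~\ref{ex:Lie} has a compatible left-symmetric product $u\cdot v$. Then
\begin{equation}\label{eq:standard}
(fu)\circ(gv)=f\,\varphi(u)(g)\,v+fg\,(u\cdot v)
\end{equation}
is a compatible left-symmetric product on $L(\fa,\varphi)$. Indeed, left multiplication by $fu$ equals $fT_u$, where $T_u(gv)=\varphi(u)(g)v+g(u\cdot v)$. The operators $T_u$ form a representation of $\fa$, and $[T_u,g]=\varphi(u)(g)$. Hence $[fT_u,gT_v]$ is left multiplication by \eqref{eq:bracket}. This is the pseudoalgebra form of an action left-symmetric algebroid \cite{LSBC}.
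\end{example}

\begin{example}\label{ex:gl}
For $\dd=\Bbbk\partial$, $\fa=M_N(\Bbbk)$ and $\varphi(u)=-\frac1N\tr(u)\partial$, formula \eqref{eq:standard} becomes
\[
u\circ_\lambda v=uv+\tfrac1N\tr(u)(\partial+\lambda)v.
\]
Its commutator algebra is $\Vir\ltimes\Cur\mathfrak{sl}_N$.
\end{example}

Two choices of $Y$ will be used. The first is $Y=\Bbbk$ with the trivial action. For a finite left-symmetric $V$, it gives a finite-dimensional left-symmetric algebra $\Bbbk\otimes_HV$. Note that $\Bbbk\otimes_HL(\fa,\varphi)=\fa$ as Lie algebras.

For the second, let $\cO=H^*$, with the actions $(fh)(h')=f(hh')$ and $(hf)(h')=f(h'h)$. This is an algebra of formal power series in $n$ variables. We write $f|_0=f(1)$ and denote the maximal ideal by $\fm$, so that $\fm^{p+1}=(F^pH)^\perp$. Make $H$ an $\cO$-module by $f\cdot h=\sum f(Sh_{(1)})h_{(2)}$, and let $Y=\cO\oplus H$ be the square-zero extension. The left and right actions of $\dd$ on $Y$ are commuting actions by derivations, and
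\[
Y\otimes_HM=\Gamma(M)\oplus M,\qquad \Gamma(M)=\cO\otimes_HM.
\]
Thus, for a Lie pseudoalgebra $L$ and an $L$-module $M$, the Lie algebra $\Gamma(L)\oplus L$ acts on $\Gamma(M)\oplus M$, and $\dd$ acts by derivations of all these structures. We put $\cL=\Gamma(L)$ and $\cL^e=\dd\ltimes\cL$. The \emph{extended annihilation algebra} $\cL^e$ acts on $L$, $M$ and $\Gamma(M)$.

Fix a PBW basis $(h_i)$ of $H$. Every element of $(H\otimes H)\otimes_HM$ has a unique presentation $\sum(h_i\otimes1)\otimes_Hw_i$, and
\begin{equation}\label{eq:coeff}
(f\otimes a)m=\sum_i f(h_i)w_i\quad\text{if}\quad a*m=\sum_i(h_i\otimes1)\otimes_Hw_i .
\end{equation}
In the same way, the presentation $a*m=\sum(1\otimes h_i)\otimes_Hw_i'$ computes $a(f\otimes m)$. This has the following consequences.
\begin{itemize}
\item The $L$-submodules of $M$ are exactly the $\cL^e$-stable subspaces.
\item If $L$ and $M$ are finite, then $\cL m$ and $a\Gamma(M)$ are finite-dimensional for all $m\in M$, $a\in L$.
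\item If $a*(hm)=0$ for some nonzero $h\in H$, then $a*m=0$. In particular, $L$ annihilates the torsion of $M$.
\end{itemize}

We recall the simple subalgebras of $W(\dd')$ for a Lie algebra $\dd'$ of dimension at least two \cite[Section~8]{BDK}. The \emph{special} algebra $S(\dd',\chi)$ consists of all $\sum k_i\otimes a_i$ with $\sum k_i(a_i+\chi(a_i))=0$, where $\chi$ is a character of $\dd'$. The \emph{Hamiltonian} algebra $H(\dd',\chi,\omega)$ and the \emph{contact} algebra $K(\dd',\theta)$ are free modules of rank one. Each is generated by an element
\begin{equation}\label{eq:generator}
e=-\varrho+1\otimes b,\qquad 0\ne\varrho\in\dd'\wedge\dd'\subset U(\dd')\otimes\dd',\quad b\in\dd'.
\end{equation}
If $\dd'\subseteq\dd$ and $A'$ is one of these algebras, we say that $H\otimes_{U(\dd')}A'\subset W(\dd)$ is of \emph{type} $S$, $H$ or $K$, respectively. A Lie pseudoalgebra is \emph{semisimple} if it has no nonzero abelian ideals.

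\begin{theorem}[{\cite[Sections 13 and 14]{BDK}}]\label{thm:BDK}\
\begin{enumerate}
\item Every nonzero subalgebra of $W(\dd)$ is simple. It either equals $H\otimes\dd'$ for a subalgebra $\dd'\subseteq\dd$, or is of type $S$, $H$ or $K$. These algebras and the algebras $\Cur\fg$ with $\fg$ simple exhaust the finite simple Lie pseudoalgebras.
\item A finite semisimple Lie pseudoalgebra has the form
\begin{equation}\label{eq:decomp}
L=L_0\oplus L_1\oplus\dots\oplus L_k,\qquad L_0=\Cur\fg_0,\quad L_i=A_i\ltimes\Cur\fg_i\quad(i\ge1),
\end{equation}
where the $A_i$ are nonzero subalgebras of $W(\dd)$, and the $\fg_i$ are finite-dimensional semisimple Lie algebras, possibly zero.
\item If a finite solvable Lie pseudoalgebra $J$ acts on a nonzero finite module, then $\Gamma(J)$ has a common eigenvector in this module.
\end{enumerate}
\end{theorem}

In (2) we allow $\fg_i$ to be semisimple rather than simple, as in \cite{DK}, since several simple current algebras may be attached to the same $A_i$. For $i\ge1$ we denote by $\pi_i:L\to W(\dd)$ the projection onto $A_i$, and we put $\pi_0=0$.

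\section{Locally finite vectors and symbols}

In this section $L$ is a finite Lie pseudoalgebra and all $L$-modules are finite. A \emph{complement} is a Lie subalgebra $\cN\subset\cL^e$ such that $\cL^e=\dd\oplus\cN$ as linear spaces. For an $L$-module $M$, let $M^{\cN}$ be the sum of its finite-dimensional $\cN$-stable subspaces. A homomorphism of modules $M\to M'$ maps $M^\cN$ into $(M')^\cN$.

\begin{lemma}\label{lem:finite}
Let $\cN$ and $\cN'$ be complements.
\begin{enumerate}
\item[(a)] If $R\subseteq M$ is $\cN$-stable, then so is $F^p(H)R$ for every $p$. The subspace $M^\cN$ is a submodule.
\item[(b)] If $M$ is torsion-free and $M^\cN\cap M^{\cN'}\ne0$, then $\cN=\cN'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $R+\dd R=R+\cL^eR$ is $\cN$-stable, and the first claim follows by induction. Hence $M^\cN$ is stable under both $\dd$ and $\cN$.

(b) We may replace $M$ by $M^\cN\cap M^{\cN'}$. Choose finite-dimensional generating subspaces $R$ and $R'$ which are stable under $\cN$ and $\cN'$, respectively. Put $F^p=F^p(H)R$ and $G^p=F^p(H)R'$. There is a constant $c$ with $F^p\subseteq G^{p+c}\subseteq F^{p+2c}$ for all~$p$.

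Assume $\cN\ne\cN'$. Then $z+\partial\in\cN'$ for some $z\in\cN$ and some nonzero $\partial\in\dd$. By (a), $(z+\partial)^jF^p\subseteq F^{p+2c}$ for all $j$. On the other hand, $z$ preserves every $F^p$, so $z+\partial$ induces multiplication by $\partial$ on $\gr^FM$. Therefore $\partial^{2c+1}$ annihilates the finitely generated $S(\dd)$-module $\gr^FM$, and $\dim F^p=O(p^{n-1})$. This is impossible, since $M$ contains a copy of $H$.
\end{proof}

Let $\pi:L\to W(\dd)$ be a homomorphism. Then $\cL^e$ acts on $\cO$ by derivations: $\dd$ by the left action, and $x\in\cL$ by $g\mapsto\pi(x)(g)$. We have $(\partial g)|_0=g(\partial)$ and $\pi(x)(g)|_0=-g(\pi(x)|_0)$, where $\pi(x)|_0\in\dd$. The stabilizer of $\fm$ is therefore the complement
\[
\cN_\pi=\{x+\pi(x)|_0\mid x\in\cL\}.
\]
If $\pi(a)=\sum h_i\otimes\kappa_i$, then $\pi(f\otimes a)|_0=\sum f(h_i)\kappa_i$. Hence distinct homomorphisms give distinct complements. We write $M^\pi$ for $M^{\cN_\pi}$.

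\begin{lemma}\label{lem:first-order}
Let $R\subseteq M$ be a finite-dimensional subspace, and let $p:H\otimes R\to M$ be the natural map. Then $R$ is $\cN_\pi$-stable if and only if there are $H$-linear maps $D(\cdot,r):L\to H\otimes R$, depending linearly on $r\in R$, such that
\begin{equation}\label{eq:first-order}
x\,p(gr)=p\bigl(\pi(x)(g)\,r+g\,D(x,r)\bigr)
\end{equation}
for all sections $x$ of $L$ and all $g\in Y$, $r\in R$.
\end{lemma}

\begin{proof}
Let $a\in L$ and $\pi(a)=\sum h_i\otimes\kappa_i$. By \eqref{eq:coeff}, stability means that
\[
a*r+\sum(h_i\otimes1)\otimes_H\kappa_ir\in(H\otimes1)\otimes_HR
\]
for all $a$ and $r$. Condition \eqref{eq:first-order} means that
\[
a*r+\sum(h_i\otimes\kappa_i)\otimes_Hr\in(H\otimes1)\otimes_HR\cong H\otimes R,
\]
this element being $D(a,r)$. The two elements differ by $\sum(h_i\kappa_i\otimes1)\otimes_Hr$, which belongs to $(H\otimes1)\otimes_HR$.
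\end{proof}

The bracket \eqref{eq:bracket} has the form \eqref{eq:first-order} with $R=1\otimes\fa$. Thus $W(\dd)^\pi=W(\dd)$ when $L$ acts on $W(\dd)$ through $\pi$. Similarly, embedding $L_i$ into $W(\dd)\ltimes\Cur\fg_i$, we find that the summands of \eqref{eq:decomp} satisfy
\begin{equation}\label{eq:blocks}
L_i\subseteq L^{\pi_i},\qquad i=0,\dots,k.
\end{equation}

A cocycle is not a homomorphism of modules, but it respects local finiteness.

\begin{lemma}\label{lem:transfer}
Let $q:L\to M$ be a cocycle and let $\cN$ be a complement.
\begin{enumerate}
\item[(a)] $q(L^\cN)\subseteq M^\cN$.
\item[(b)] Suppose $M=M^\cN$, and let $P:M\to W(\dd)$ be an $H$-linear map such that $\pi=Pq$ is a nonzero homomorphism. Then $\cN=\cN_\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z=\partial+x\in\cL^e$ put $q(z)=q(x)\in\Gamma(M)$. For $a\in L$ and $\mu\in\Gamma(M)$ we have
\begin{equation}\label{eq:comm}
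z\,q(a)=q([z,a])+a\,q(z),\qquad z(a\mu)=[z,a]\mu+a(z\mu).
\end{equation}

(a) If $R\subseteq L$ is finite-dimensional and $\cN$-stable, then so is $q(R)+R\,\Gamma(M)\subseteq M$, by \eqref{eq:comm}.

(b) Given $a\in L$, choose a finite-dimensional $\cN$-stable subspace $R\subseteq M$ which contains $q(a)$ and $a\Gamma(M)$. The space
\[
T=\{b\in L\mid q(b)\in R,\ b\,\Gamma(M)\subseteq R\}
\]
contains $a$, and it is $\cN$-stable by \eqref{eq:comm}. Its image $\pi(T)\subseteq P(R)$ is finite-dimensional and $\cN$-stable. Hence $0\ne\pi(L)\subseteq W(\dd)^\cN\cap W(\dd)^\pi$, and Lemma~\ref{lem:finite}(b) applies.
\end{proof}

The next lemma produces a complement from an abelian ideal. Its proof adapts the standard argument for induced modules, cf.~\cite{Blattner}.

\begin{lemma}\label{lem:abelian}
Let $J$ be an abelian ideal of $L$, and let $M\ne0$. Then either $J$ annihilates a nonzero submodule of $M$, or $M^\cN\neq0$ for some complement $\cN$.
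\end{lemma}

\begin{proof}
The image $\cJ$ of $\Gamma(J)$ in $\cL$ is an abelian ideal of $\cL^e$. By Theorem~\ref{thm:BDK}(3), there is $\chi\in\cJ^*$ such that
\[
R=\{m\in M\mid jm=\chi(j)m\ \text{ for all } j\in\cJ\}\neq0.
\]
If $\chi=0$, then $R$ is a submodule annihilated by $J$. Suppose $\chi\ne0$. The subalgebra
\[
\cN=\{z\in\cL^e\mid\chi([\cJ,z])=0\}
\]
preserves $R$. For a nonzero $\partial\in\dd$ we have $\partial\cO=\cO$, and so $[\partial,\cJ]=\cJ$. Thus $\cN\cap\dd=0$.

Let $z_1,\dots,z_l\in\cL^e$ be linearly independent modulo $\cN$. Choose $j_1,\dots,j_l\in\cJ$ with $\chi([j_i,z_{i'}])=\delta_{ii'}$. Denote by $R_p$ the span of the vectors obtained from $R$ by applying at most $p$ of the operators $z_i$. Induction on $p$ shows that $(j-\chi(j))R_p\subseteq R_{p-1}$ for $j\in\cJ$, and that
\[
(j_i-\chi(j_i))\,z^\alpha r\equiv\alpha_i\,z^{\alpha-e_i}r\pmod{R_{|\alpha|-2}},\qquad r\in R,
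\]
where $z^\alpha=z_1^{\alpha_1}\cdots z_l^{\alpha_l}$. It follows that the sum $\sum_\alpha z^\alpha R$ is direct, and that every $z^\alpha$ is injective on $R$.

Let $M_0$ be a finite-dimensional generating subspace of $M$ which meets $R$ nontrivially, and put $F^pM=F^p(H)M_0$. Choose $c\ge1$ with $\cL M_0\subseteq F^cM$. Since $[\dd,\cL]\subseteq\cL$, we have $\cL^eF^pM\subseteq F^{p+c}M$. Therefore
\[
\binom{p+l}{l}\le\dim F^{cp}M=O(p^n),
\]
and $l\le n$. This proves that $\cN$ is a complement. Taking for $z_i$ a basis of $\dd$, we see that $H\otimes R$ embeds into $M$. Hence $R$ is finite-dimensional, and $R\subseteq M^\cN$.
\end{proof}

We turn to symbols. On sections of free modules, $H$-linear maps act as differential operators and operations act as bidifferential operators. Their orders are measured by the filtration of $H$. The symbol of a linear operator is a homogeneous polynomial in $\xi\in\dd^*$, normalized so that $f\mapsto a(f)$ has symbol $\pair a\xi$. The symbol of an operation, taken with respect to its total order, is a polynomial in $(\xi,\eta)$, where $\xi$ refers to the first argument and $\eta$ to the second. Symbols multiply under composition. By the Leibniz rule, an operator applied to the result of an operation contributes its symbol evaluated at $\xi+\eta$.

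A nonzero element $a\in W(\dd)=H\otimes\dd$ has a leading term in $S(\dd)\otimes\dd$. We regard it as a polynomial map $\sigma_a:\dd^*\to\dd$.

\begin{definition}
An $H$-submodule $A\subseteq W(\dd)$ is \emph{solenoidal} if $\pair{\sigma_a(\xi)}\xi=0$ for every nonzero $a\in A$.
\end{definition}

\begin{lemma}\label{lem:solenoidal}
\begin{enumerate}
\item[(a)] Subalgebras of type $S$, $H$ or $K$ are solenoidal.
\item[(b)] If an operation on free modules takes values in a solenoidal module $A$, then its symbol $b(\xi,\eta)$ satisfies $\pair{b(\xi,\eta)}{\xi+\eta}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For type $S$, take the leading part of the defining equation. For types $H$ and $K$, the leading term of $he$ is a polynomial multiple of $\varrho(\xi,\cdot)$ by \eqref{eq:generator}, and $\varrho(\xi,\xi)=0$.

(b) Write the value of the operation on a pair of generators as $\sum(h_i\otimes1)\otimes_Ha_i$ with $a_i\in A$. The nonzero terms have symbols $\pm h_i(\xi)\sigma_{a_i}(\xi+\eta)$. These are linearly independent, because the $h_i(\xi)$ are distinct monomials and $\xi$, $\xi+\eta$ are independent variables. Hence the symbol of the sum is the sum of some of them.
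\end{proof}

We can now make the main computation. Let $q:L\to M$ be a surjective cocycle, and let $P:M\to W(\dd)$ be an $H$-linear map such that $\pi=Pq$ is a homomorphism. Let $R\subseteq M$ be a finite-dimensional $\cN_\pi$-stable subspace with $P(R)\ne0$. Lift $p:H\otimes R\to M$ to an $H$-linear map $\iota:H\otimes R\to L$, so that $q\iota=p$, and put
\[
Q=Pp=\pi\iota:H\otimes R\to W(\dd).
\]
Using Lemma~\ref{lem:first-order}, define an operation on $H\otimes R$ by
\begin{equation}\label{eq:lifted}
\nu\bullet(gr)=(Q\nu)(g)\,r+g\,D(\iota\nu,r).
\end{equation}
Then $p(\nu\bullet\mu)=(\iota\nu)(p\mu)$ for all sections $\nu,\mu$.

\begin{proposition}\label{prop:symbol}
Let $t$ be the order of $Q$, and let $s(\xi):R\to\dd$ be its symbol. Then the operation $Q(\nu\bullet\mu)$ has total order $2t+1$, and its symbol on $r,r'\in R$ equals
\begin{equation}\label{eq:symbol}
\pair{s(\xi)r}{\eta}\,s(\eta)r'.
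\end{equation}
Consequently, $\pi(L)$ is not solenoidal.
\end{proposition}

\begin{proof}
Put $C(\nu,\mu)=Q(\nu\bullet\mu)-\nabla_{Q\nu}Q\mu$. By \eqref{eq:lifted}, the operator $\mu\mapsto\nu\bullet\mu$ differs from $\nabla_{Q\nu}$ by an operator of order zero. The commutator of $Q$ with $\nabla_{Q\nu}$ has order at most $t$, since $\nabla_{Q\nu}$ has order one and a scalar symbol. Hence $C$ has order at most $t$ in its second argument.

The cocycle condition gives
\[
Q(\nu\bullet\mu-\mu\bullet\nu)=Pq([\iota\nu,\iota\mu])=[Q\nu,Q\mu].
\]
By \eqref{eq:nabla}, this means that
\[
C(\nu,\mu)=C(\mu,\nu)+[Q\nu,Q\mu]_\dd.
\]
So $C$ has order at most $t$ in its first argument too, and its total order is at most $2t$. The symbol of $Q(\nu\bullet\mu)$ is therefore that of $\nabla_{Q\nu}Q\mu$, which is \eqref{eq:symbol}.

Assume that $\pi(L)$ is solenoidal. It contains the image of $Q$, so $\pair{s(\eta)r}\eta=0$ for all $r$. Lemma~\ref{lem:solenoidal}(b) then gives
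\[
0=\pair{s(\xi)r}\eta\pair{s(\eta)r}{\xi+\eta}=\pair{s(\xi)r}\eta\pair{s(\eta)r}\xi .
\]
If $r$ is chosen with $s(\xi)r\ne0$, both factors on the right are nonzero polynomials. This is a contradiction.
\end{proof}

\section{Semisimple quotients and semisimple algebras}

We begin with a statement about surjective cocycles. It is more general than we need, but better suited to induction.

\begin{theorem}\label{thm:cocycle}
Let $L$ be a finite Lie pseudoalgebra, $M$ a finite $L$-module, and $q:L\to M$ a surjective cocycle. If a homomorphism $\pi:L\to W(\dd)$ vanishes on $\ker q$, then $\pi(L)=H\otimes\dd'$ for some subalgebra $\dd'\subseteq\dd$, possibly zero.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:BDK}(1) and Lemma~\ref{lem:solenoidal}(a), it suffices to show that $\pi(L)$ cannot be both nonzero and solenoidal. Assume the contrary, and choose such a quadruple $(L,M,q,\pi)$ with $M$ of least rank. Write $\pi=Pq$ with $P:M\to W(\dd)$. After factoring out the largest submodule contained in $\ker P$, we may suppose that $P$ is nonzero on every nonzero submodule of $M$.

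Let $M'\neq0$ be a submodule. Then $q^{-1}(M')$ is a subalgebra, and $q$ restricts to a surjective cocycle from it to $M'$. The restriction of $\pi$ is nonzero and has solenoidal image. By minimality, $M/M'$ is a torsion $H$-module. Hence an element of $L$ which annihilates a nonzero submodule annihilates all of $M$.

Let $N$ be the kernel of the action of $L$ on $M$. The cocycle condition shows that $q$ vanishes on brackets of elements of $N$. Thus $\pi(N)$ is abelian, and $\pi(N)=0$ by Theorem~\ref{thm:BDK}(1). By \eqref{eq:comm}, $q(N)$ is a submodule. It lies in $\ker P$, so $q(N)=0$. Passing to $L/N$, we may suppose that $L$ acts faithfully on $M$, and therefore on each of its nonzero submodules.

We claim that $M^\cN\ne0$ for some complement $\cN$. If $L$ has a nonzero abelian ideal, this follows from Lemma~\ref{lem:abelian}. Otherwise $L$ is semisimple, and $q(L_i)\ne0$ for some summand in \eqref{eq:decomp}. Then $M^{\pi_i}\ne0$ by \eqref{eq:blocks} and Lemma~\ref{lem:transfer}(a).

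Now replace $M$ by $M^\cN$ and $L$ by $q^{-1}(M^\cN)$. Replace $\cN$ by its preimage in the extended annihilation algebra of this subalgebra, which is again a complement. We obtain $M=M^\cN$, and still $\pi\ne0$. Lemma~\ref{lem:transfer}(b) yields $\cN=\cN_\pi$. So there is a finite-dimensional $\cN_\pi$-stable subspace $R\subseteq M$ with $P(R)\ne0$. This contradicts Proposition~\ref{prop:symbol}.
\end{proof}

\begin{corollary}\label{cor:noSHK}
Let $V$ be a finite left-symmetric pseudoalgebra. The image of every homomorphism $V^{(-)}\to W(\dd)$ has the form $H\otimes\dd'$. In particular, $V^{(-)}$ has no quotient of type $S$, $H$ or $K$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:cocycle} to the left module and $q=\mathrm{id}$. For the last claim, note that a nonzero module $H\otimes\dd'$ is not solenoidal.
\end{proof}

\begin{theorem}\label{thm:quotients}
Let $L$ be a finite semisimple Lie pseudoalgebra, written as in \eqref{eq:decomp}. It is a homomorphic image of $V^{(-)}$ for some finite left-symmetric pseudoalgebra $V$ if and only if the following conditions hold:
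\begin{enumerate}
\item $A_i=H\otimes\dd_i$ for some subalgebras $\dd_i\subseteq\dd$, $i=1,\dots,k$;
\item each of the Lie algebras $\fg_0,\ \dd_1\oplus\fg_1,\dots,\dd_k\oplus\fg_k$ is a homomorphic image of an affine Lie algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $V^{(-)}$ maps onto $L$. Corollary~\ref{cor:noSHK} gives (1). The affine Lie algebra $\Bbbk\otimes_HV^{(-)}$ maps onto $\Bbbk\otimes_HL_i$. The latter is $\fg_0$ for $i=0$ and $\dd_i\oplus\fg_i$ for $i\ge1$, so (2) holds.

Conversely, put $\dd_0=0$ and choose surjections $\fa_i\to\dd_i\oplus\fg_i$ with $\fa_i$ affine. Let $\varphi_i:\fa_i\to\dd_i$ be the induced maps. Then $L(\fa_i,\varphi_i)$ maps onto $L_i$ and has a compatible product by Example~\ref{ex:LS}. Take for $V$ the direct sum of these algebras.
\end{proof}

When $V^{(-)}$ is itself semisimple, its summands cannot interact.

\begin{proposition}\label{prop:split}
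Let $V$ be a finite left-symmetric pseudoalgebra such that $L=V^{(-)}$ is semisimple. Then \eqref{eq:decomp} is a direct sum of two-sided ideals of $V$.
\end{proposition}

\begin{proof}
Consider the submodules $V_i=V^{\pi_i}$ of the left module, $i=0,\dots,k$. By \eqref{eq:blocks} and Lemma~\ref{lem:transfer}(a), $L_i\subseteq V_i$.

We show that the sum of the $V_i$ is direct. Suppose that $V_0\oplus\dots\oplus V_{j-1}$ is direct and meets $V_j$ nontrivially. The projection of the intersection to some $V_i$ with $i<j$ is nonzero. This projection is a homomorphism of modules, so its image lies in $V_i\cap V_j$. But $V$ is torsion-free by \eqref{eq:decomp}, and $\pi_i\ne\pi_j$. This contradicts Lemma~\ref{lem:finite}(b).

Since the $L_i$ already span $V$, we obtain $V_i=L_i$. Thus every $L_i$ is a left ideal. Let $i\neq j$, $x\in\Gamma(L_i)$ and $y\in L_j$. As $[x,y]=0$, the element $x\circ y=y\circ x$ belongs to $L_j\cap L_i=0$. By \eqref{eq:coeff}, the product of $L_i$ and $L_j$ vanishes.
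\end{proof}

\begin{theorem}\label{thm:semisimple}
A finite semisimple Lie pseudoalgebra $L$ admits a compatible left-symmetric product if and only if
\[
L\cong\bigoplus_{i=1}^k\ (H\otimes\dd_i)\ltimes\Cur\fg_i,
\]
where every $\dd_i$ is a nonzero subalgebra of $\dd$, every $\fg_i$ is semisimple or zero, and every Lie algebra $\dd_i\oplus\fg_i$ is affine. Each compatible product is a direct sum of compatible products on the summands.
\end{theorem}

\begin{proof}
The conditions are sufficient by Example~\ref{ex:LS}. Conversely, suppose that $L$ has a compatible product. By Proposition~\ref{prop:split}, the product splits along \eqref{eq:decomp}, so every Lie algebra $\Bbbk\otimes_HL_i$ is affine. For $i=0$ this forces $\fg_0=0$, since a nonzero perfect Lie algebra is not affine \cite{Helmstetter}. For $i\ge1$, Corollary~\ref{cor:noSHK} gives $A_i=H\otimes\dd_i$, and then $\Bbbk\otimes_HL_i=\dd_i\oplus\fg_i$.
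\end{proof}

\begin{corollary}\label{cor:conformal}
A finite semisimple Lie conformal algebra admits a compatible left-symmetric product if and only if it is a direct sum of algebras $\Vir\ltimes\Cur\fg_i$ such that every $\Bbbk\oplus\fg_i$ is affine. For a simple Lie algebra $\fg$, the algebra $\Vir\ltimes\Cur\fg$ admits such a product if and only if $\fg\cong\mathfrak{sl}_N$ for some $N\geq2$.
\end{corollary}

\begin{proof}
Take $\dd=\Bbbk\partial$ in Theorem~\ref{thm:semisimple}. For simple $\fg$, the algebra $\Bbbk\oplus\fg$ is affine if and only if $\fg$ has type $A$ \cite{Burde,Baues}.
\end{proof}

\begin{remark}
It is not enough to require that $\Bbbk\otimes_HL$ be affine. The algebras $\Vir\oplus\Cur\mathfrak{sl}_N$ and $\Vir\ltimes\Cur\mathfrak{sl}_N$ both give $\mathfrak{gl}_N$. The first has no compatible product, while the second has the product of Example~\ref{ex:gl}.
\end{remark}

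\section{Products on simple pseudoalgebras}

By Theorem~\ref{thm:semisimple}, a finite simple Lie pseudoalgebra with a compatible product has the form $H\otimes\dd'$. We now show that Example~\ref{ex:LS} gives all the products on it.

Throughout this section, $\dd'$ is a nonzero subalgebra of $\dd$, $L=H\otimes\dd'$, and $\pi:L\to W(\dd)$ is the inclusion. Let $V$ be the left module of a compatible product on $L$. We have $\cL=\cO\otimes\dd'$. The subspaces $\cL_j=\fm^{j+1}\otimes\dd'$, $j\ge0$, are ideals of $\cN_\pi$, and $[\cL_i,\cL_j]\subseteq\cL_{i+j}$.

By Lemma~\ref{lem:transfer}(a), $V=V^\pi$. Fix a minimal nonzero finite-dimensional $\cN_\pi$-stable subspace $R\subseteq V$.

\begin{lemma}\label{lem:singular}
$\cL_1R=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:coeff}, $\cL_jR=0$ for some $j\geq1$. So $\cL_1$ acts on the irreducible $\cN_\pi$-module $R$ through a nilpotent ideal of a finite-dimensional Lie algebra. By Lie's theorem it acts by scalars, and $[\cL_0,\cL_1]$ acts by zero. It remains to show that $\cL_1=[\cL_0,\cL_1]+\cL_j$, which can be done in the associated graded algebra.

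Let $l=\dim\dd'$. In suitable coordinates $t_1,\dots,t_n$, the graded algebra is spanned by the vector fields $t^\alpha\partial_i$, where $\partial_i=\partial/\partial t_i$ and $i\le l$. We must express every such field with $|\alpha|\ge2$ as a bracket with a linear field. For $u\le l$ we have
\[
[t_u\partial_u,t^\alpha\partial_i]=(\alpha_u-\delta_{ui})\,t^\alpha\partial_i.
\]
If all these coefficients vanish, then $t^\alpha=t_it_vw$, where $v>l$ and $w$ is a monomial in $t_{l+1},\dots,t_n$. In this case $[t_v\partial_i,t_i^2w\partial_i]=2t^\alpha\partial_i$.
\end{proof}

Consider the operation
\[
C(x,y)=x\circ y-\nabla_xy
\]
on $L$. By \eqref{eq:nabla},
\begin{equation}\label{eq:Csym}
C(x,y)-C(y,x)=[x,y]_\dd.
\end{equation}

\begin{lemma}\label{lem:direction}
We have $R\subseteq1\otimes\dd'$. The restriction of $C$ to $H\otimes R$ in either argument has total order zero.
\end{lemma}

\begin{proof}
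By Lemma~\ref{lem:singular} and \eqref{eq:coeff}, the operator $D(x,r)$ of Lemma~\ref{lem:first-order} has order at most one in $x$. Let $\tau(b,\xi)r$ be its first-order symbol. Here $\tau(b,\xi)\in\End R$ is bilinear in $b\in\dd'$ and $\xi\in\dd^*$.

Apply Proposition~\ref{prop:symbol} with $q=\mathrm{id}$, $P=\pi$ and $Q=\iota=p$. Computing the symbol of $p(\nu\bullet\mu)$ directly from \eqref{eq:lifted} and comparing it with \eqref{eq:symbol}, we get
\begin{equation}\label{eq:tau}
s(\xi+\eta)\bigl(\pair{s(\xi)r}\eta\, r'+\tau(s(\xi)r,\xi)r'\bigr)=\pair{s(\xi)r}\eta\, s(\eta)r'.
\end{equation}

Assume that the order $t$ of $p$ is positive. Then $s(0)=0$. Substituting $\xi=-\eta$ and $r'=r$, we obtain $\pair{s(\eta)r}\eta=0$ for all $r\in R$. Now pair \eqref{eq:tau} with $\xi+\eta$. The left-hand side vanishes, and for $r'=r$ we are left with
\[
\pair{s(\xi)r}\eta\pair{s(\eta)r}\xi=0.
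\]
This forces $s=0$, a contradiction.

Hence $t=0$. In other words, $R\subseteq1\otimes\dd'$ and $s$ is the inclusion. Equation \eqref{eq:tau} reduces to $\tau(r,\xi)=0$ for all $r\in R$.

By \eqref{eq:first-order}, $\cL_0$ acts on $(\cO\otimes R)/(\fm\otimes R)=R$, and $x\in\cL_0$ acts by $r\mapsto D(x,r)|_0$. This operator is the value of $\tau$ on the linear part of $x$. The kernel of the action is thus an ideal of $\cL_0$ containing $\cL_1$ and $\fm\otimes R$. Take a nonzero $r\in R$ and $f\in\fm$ with $r(f)|_0=1$. For all $g\in\fm$ and $b\in\dd'$, formula \eqref{eq:bracket} gives
\[
[fb,gr]\equiv-gb\pmod{\cL_1+\fm\otimes R}.
\]
So the kernel is the whole of $\cL_0$, and $\tau=0$. Therefore $C(x,gr)=gD(x,r)$ has order zero. By \eqref{eq:Csym}, the same holds for $C(gr,x)$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Every compatible left-symmetric product on $H\otimes\dd'$ has the form
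\[
(fa)\circ(gb)=f\,a(g)\,b+fg\,(a\cdot b),\qquad a,b\in\dd',
\]
for a unique compatible left-symmetric product $a\cdot b$ on the Lie algebra $\dd'$. Conversely, every such product on $\dd'$ defines a compatible product on $H\otimes\dd'$.
\end{theorem}

\begin{proof}
We first show that $C$ has order zero. Assume that its total order is $l\ge1$, and let $c(\xi,\eta)$ be its symbol. This is a homogeneous polynomial of degree $l$ whose values are bilinear maps $\dd'\times\dd'\to\dd'$. By Lemma~\ref{lem:direction}, these maps vanish when either argument lies in $R$.

Fix a nonzero $r\in R$, and let $w=fr$. Write $C_x$ for the operator $C(x,\cdot)$. By \eqref{eq:nabla}, the left-symmetric identity for $w,x,y$ reads
\[
\bigl([\nabla_w,C_x]-C_{[w,x]}\bigr)y+\bigl([C_w,\nabla_x]+[C_w,C_x]\bigr)y=0.
\]
Since $C_w$ has order zero, the second summand has total order at most $l$ in $f,x,y$. Take the symbol of order $l+1$, with the variables $\zeta,\xi,\eta$ attached to $f,x,y$, respectively. The term $-\nabla_xw$ of $[w,x]$ takes values in $R$ and does not contribute. We obtain
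\begin{equation}\label{eq:c}
\pair r{\xi+\eta}\,c(\xi,\eta)=\pair r\eta\,c(\xi,\eta+\zeta)+\pair r\xi\,c(\xi+\zeta,\eta).
\end{equation}

For $\eta=0$ this says that $c(\xi,0)$ is constant. Hence $c(\xi,0)=0$, as $l\geq1$. Now put $\zeta=-\eta$ in \eqref{eq:c}. We find that the polynomial $E(\xi,\eta)=\pair r{\xi+\eta}\,c(\xi,\eta)$ satisfies
\[
E(\xi,\eta)=E(\xi-\eta,\eta).
\]
In characteristic zero, it follows that $E(\xi+\lambda\eta,\eta)$ does not depend on $\lambda\in\Bbbk$. If $\pair r\eta\ne0$, there is a value of $\lambda$ with $\pair r{\xi+\lambda\eta+\eta}=0$, and $E$ vanishes at that point. Therefore $E=0$ and $c=0$, a contradiction.

Thus $C(fa,gb)=fg\,(a\cdot b)$ for a unique bilinear product on $\dd'$. This is the product of the algebra $\Bbbk\otimes_HV$, so it is left-symmetric and its commutator is the bracket of $\dd'$. The converse is Example~\ref{ex:LS}.
\end{proof}

\begin{corollary}\label{cor:simple}
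A finite simple Lie pseudoalgebra admits a compatible left-symmetric product if and only if it is isomorphic to $H\otimes\dd'$ for a nonzero affine subalgebra $\dd'\subseteq\dd$. Its compatible products correspond bijectively to those on $\dd'$.
\end{corollary}

For $\dd=\Bbbk\partial$, Theorem~\ref{thm:rigid} recovers the family $v\circ_\lambda v=(\partial+\lambda+\alpha)v$ of products on $\Vir$ found in \cite{HL}. The algebra $W(\dd)$ has no compatible product if $\dd$ is perfect, or if $\dd$ is one of the nilpotent algebras of \cite{Benoist}. Together with Proposition~\ref{prop:split}, Theorem~\ref{thm:rigid} gives all compatible products on direct sums of simple algebras. For the summands of Theorem~\ref{thm:semisimple} with $\fg_i\ne0$ we have proved a criterion for existence, and we do not claim that every product on them has the form \eqref{eq:standard}.

\end{document}
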